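\documentclass[reqno,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ll}{\mathrm{L}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\one}{\mathbf{1}}

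\title{The stationary AKPZ equation:\\
a short proof of $\sqrt{\log t}$ superdiffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of logarithmic superdiffusivity for the stationary,
regularised Anisotropic KPZ equation (AKPZ) in two dimensions,
\[
\partial_t H=\tfrac12\Delta H+\lambda\big((\partial_1H)^2-(\partial_2H)^2\big)+\xi ,
\qquad \lambda>0 .
\]
Cannizzaro, Erhard and Toninelli showed that its bulk diffusivity grows like
$\sqrt{\log t}$ in a Tauberian sense, up to powers of $\log\log t$. We obtain this
law with constants in place of those powers. The upper and the lower bound both
come from testing the resolvent equation against one explicit polynomial. Its
kernels live on configurations of momenta dominated by a few large entries, where
the necessary estimates hold uniformly in the order of the Wiener chaos. The same
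argument shows that the diffusively rescaled field decorrelates on the time scale
$|\log\eps|^{-1/2}$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A randomly growing surface is commonly modelled by the KPZ equation \cite{KPZ}
\[
\partial_tH=\tfrac12\Delta H+\langle\nabla H,Q\nabla H\rangle+\xi ,
\]
in which $\xi$ is a space-time white noise and $Q$ is a symmetric matrix. In two
space dimensions the equation is formally invariant under diffusive scaling, and
Wolf \cite{Wolf} predicted that its large-scale behaviour depends on the sign of
$\det Q$. For the anisotropic choice $Q=\lambda\,\mathrm{diag}(1,-1)$ the Gaussian
Free Field (GFF) is stationary \cite{CES}, as it is for $\lambda=0$. The dynamics
is nevertheless very different from the linear one: Cannizzaro, Erhard and
Toninelli \cite{CET} proved that the bulk diffusivity diverges like
$\sqrt{\log t}$, in the sense of Laplace transforms and up to factors
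$(\log\log t)^{\pm(5+\delta)}$.

Their proof follows the method developed for the exclusion process in
\cite{LQSY,Yau}. The resolvent equation is truncated at the $n$-th Wiener chaos,
the resulting nested operators are bounded alternately from above and from below
by Fourier multipliers, and $n$ is finally taken of order $\log\log t$. The
estimates on the so-called off-diagonal terms lose powers of $n$, which become the
$\log\log t$ corrections. The same scheme was applied to a diffusion in the curl
of the GFF in \cite{CHT} and to the stochastic Burgers equation in \cite{DGH}.

Later works replaced the alternating bounds by an approximate fixed point of the
underlying operator recursion. At weak coupling this was done for AKPZ in
\cite{CETweak}. For the Burgers equation, Cannizzaro, Gubinelli and Toninelli
\cite{CGT} turned the fixed point into an explicit ansatz for the resolvent.
Cannizzaro, Moulard and Toninelli \cite{CMT} carried the ansatz to fixed coupling
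and found the exact $(\log t)^{2/3}$ asymptotics; see also \cite{CKM}, where the
ansatz is truncated both in chaos and in momentum, and \cite{Mou} for the exclusion
process. For the diffusion in the curl of the GFF, the $\log\log t$ corrections
were removed by scale-by-scale homogenisation \cite{CMOW,ABK}. We know of no
earlier removal of these corrections for AKPZ at fixed coupling.

The purpose of this paper is a short and self-contained proof of the theorem of
\cite{CET}, which also removes the corrections. The diagonal/off-diagonal
decomposition that we use is that of \cite{Yau,CET}. The form of our test function
is that of the ansatz in \cite{CGT,CMT}, which are the closest works in method,
and building a corrector from separated scales is also the guiding idea of
\cite{CMOW}. Our last step is a variant of the classical variational bounds for
non-reversible resolvents, for which see \cite{KLO}. What we add is a class of
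momentum configurations on which all errors are bounded \emph{independently of the
order of the chaos} (Theorem~\ref{thm:fixed}), and a telescoping estimate showing
that bounded errors, as opposed to small ones, are enough
(Proposition~\ref{p:main}). As a result there are no alternating bounds, no
weights in the number operator and no truncation level to optimise.

\subsection{The equation and the main results}

We use the setting of \cite{CET}. For an integer $N\ge1$, let $\T_N^2$ be the torus
of side $2\pi N$ and let $H_N$ solve
\begin{equation}\label{e:akpz}
\partial_tH_N=\tfrac12\Delta H_N+\lambda\,\cN[H_N]+\xi,\qquad
\cN[H]=\Pi_1\big((\Pi_1\partial_1H)^2-(\Pi_1\partial_2H)^2\big),
\end{equation}
where $\Pi_1$ keeps the Fourier modes of Euclidean norm at most $1$. The initial
condition is a GFF with covariance $(-\Delta)^{-1}$, independent of $\xi$, and
$\Exp$ is the expectation for this process. The bulk diffusivity is given by the
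Green--Kubo formula
\begin{equation}\label{e:GK}
D_N(t)=1+\frac{2\lambda^2}{t}\int_0^t\!\int_0^s\!\int_{\T_N^2}
\Exp\big[\cN[H_N](r,x)\,\cN[H_N](0,0)\big]\,\dd x\,\dd r\,\dd s .
\end{equation}
For $\mu>0$ put
\[
\cD_N(\mu)=\mu\int_0^\infty e^{-\mu t}\,tD_N(t)\,\dd t,\qquad
\Ll(\mu)=1+\lambda^2\log(1+\mu^{-1}).
\]

\begin{theorem}\label{thm:BD}
For every $\lambda>0$ there is $C<\infty$ such that, for all $\mu>0$ and all
$N\ge\mu^{-1/2}$,
\[
\frac1{C\mu}\sqrt{\Ll(\mu)}\le\cD_N(\mu)\le\frac C\mu\sqrt{\Ll(\mu)} .
\]
\end{theorem}

Theorem 1.1 of \cite{CET} consists of these bounds for small $\mu$, in the limit
$N\to\infty$, and with $C$ multiplied by $(\log\Ll(\mu))^{5+\delta}$. It is
therefore contained in Theorem~\ref{thm:BD}. We do not identify the asymptotic
constant and, as in \cite{CET}, the statement concerns the Laplace transform.

The proof also covers the second theorem of \cite{CET}, on diffusive rescaling.
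For a real $\varphi\in C_c^\infty(\R^2)$ and $\eps>0$, let
$\varphi^{(\eps)}=\eps^2\varphi(\eps\,\cdot)$ and
\[
\cV^{\eps,N}_\varphi(\mu)=\mu\int_0^\infty e^{-\mu t}\,
\Exp\Big[\big(H_N(t/\eps^2)[\varphi^{(\eps)}]-H_N(0)[\varphi^{(\eps)}]\big)^2\Big]\dd t .
\]

\begin{theorem}\label{thm:scaling}
For every $\lambda>0$ there is $C<\infty$ such that, for all $\varphi$ as above and
all $\eps,\mu>0$, both the $\liminf$ and the $\limsup$ of
$\cV^{\eps,N}_\varphi(\mu)$ as $N\to\infty$ lie between $C^{-1}$ and $C$ times
\begin{equation}\label{e:scaling}
\int_{\R^2}\frac{|\hat\varphi(p)|^2\,\dd p}
{|p|^2+\mu\,\Ll\big(\eps^2(\mu+|p|^2)\big)^{-1/2}} .
\end{equation}
\end{theorem}

The integral is at most $\mu^{-1}\sqrt{\Ll(\eps^2\mu)}\,\|\varphi\|_{L^2}^2$. If
$\mu=o(|\log\eps|^{1/2})$, then by Fatou's lemma its $\liminf$ as $\eps\to0$ is at
least $\int|\hat\varphi(p)|^2|p|^{-2}\dd p$. These are the two bounds of
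\cite[Theorem 1.2]{CET} without the iterated logarithms.

\subsection*{Organization of the article}
Section~\ref{s:prelim} writes $\cD_N$ in terms of the resolvent of a
finite-dimensional diffusion. Section~\ref{s:core} contains all the estimates.
Theorem~\ref{thm:BD} is deduced in Section~\ref{s:BD}. Section~\ref{s:scaling} is
needed only for Theorem~\ref{thm:scaling}.

\subsection*{Notation}
We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ with $C$ depending only on
$\lambda$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The polar angle of
$x\in\R^2\setminus\{0\}$ is $\theta_x$, and
$\hat\varphi(p)=\frac1{2\pi}\int\varphi(x)e^{-ip\cdot x}\dd x$. Until the end of
Section~\ref{s:BD}, $\mu>0$ and $N\ge\mu^{-1/2}$ are fixed.

\section{Preliminaries}\label{s:prelim}

Let $h_k$, $k\in N^{-1}\Z^2$, be the coefficients of $H_N$ in the orthonormal basis
$e^{ik\cdot x}/(2\pi N)$. The nonlinearity depends only on the modes in
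\[
\Lambda=\{k\in N^{-1}\Z^2:0<|k|\le1\}.
\]
Set $\eta_k=|k|h_k$ for $k\in\Lambda$. For $k\in\Lambda\cup\{0\}$, the $k$-th
coefficient of $\lambda\cN[H_N]$ is
\begin{equation}\label{e:Phi}
\Phi_k=\frac\lambda N\sum_{\ell+m=k}K_{\ell,m}\,\eta_\ell\eta_m,\qquad
K_{\ell,m}=\frac{\ell_2m_2-\ell_1m_1}{2\pi|\ell||m|}
=-\frac{\cos(\theta_\ell+\theta_m)}{2\pi}.
\end{equation}
Here and below, sums over $\ell+m=k$ are restricted to $\ell,m\in\Lambda$. Thus
$\eta=(\eta_k)_{k\in\Lambda}$, with $\eta_{-k}=\overline{\eta_k}$, is the
non-degenerate finite-dimensional diffusion
\begin{equation}\label{e:SDE}
\dd\eta_k=\big(-\tfrac12|k|^2\eta_k+|k|\Phi_k\big)\dd t+|k|\,\dd B_k,\qquad
\dd\langle B_k,B_\ell\rangle_t=\one_{k+\ell=0}\,\dd t .
\end{equation}
It does not explode, and its initial law $\PP$, the centred Gaussian measure with
$\E[\eta_k\eta_\ell]=\one_{k+\ell=0}$, is invariant. This is
\cite[Lemma 3.1 and Proposition 3.4]{CES}; the reason, which does not depend on the
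shape of the cut-off, is recalled in the proof of Lemma~\ref{l:gen}. Both
\eqref{e:SDE} and $\PP$ are invariant under the translations
$\eta_k\mapsto e^{ik\cdot x}\eta_k$ and the reflection $\eta_k\mapsto\eta_{-k}$.

\subsection{Wiener chaos and multipliers}

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the
norm of $L^2(\PP)$. This space is the orthogonal sum of the Wiener chaoses $\cH_n$,
$n\ge0$, each of finite dimension \cite[Chapters 2 and 3]{Jan}. We call
$\bk=(k_1,\dots,k_n)\in\Lambda^n$ a \emph{configuration} and set
$|\bk|^2=\sum_i|k_i|^2$. An element of $\cH_n$ is identified with its symmetric
kernel $f\colon\Lambda^n\to\mathbb C$, normalised so that the element and its
squared norm are
\begin{equation}\label{e:Fock}
\frac1{n!\,N^n}\sum_{\bk\in\Lambda^n}f(\bk)\;{:}\eta_{k_1}\cdots\eta_{k_n}{:}
\qquad\text{and}\qquad
\|f\|^2=\frac1{n!\,N^{2n}}\sum_{\bk\in\Lambda^n}|f(\bk)|^2 .
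\end{equation}
A \emph{multiplier} is a real symmetric function $Y(\bk)$ of configurations. It
acts on kernels by multiplication. Since $\sum_{\ell\in\Lambda}\cos2\theta_\ell=0$
by the symmetry exchanging the two coordinates, $\Phi_0$ is centred. Hence every
$\Phi_k$ belongs to $\cH_2$, with kernel $2\lambda NK_{\ell,m}\one_{\ell+m=k}$.

\subsection{The generator and its resolvent}

With $\partial_k=\partial/\partial\eta_k$, the generator of \eqref{e:SDE} is
$\cL=-S+A$, where
\[
S=\frac12\sum_{k\in\Lambda}|k|^2(\eta_k\partial_k-\partial_k\partial_{-k}),\qquad
A=\sum_{k\in\Lambda}|k|\,\Phi_k\,\partial_k .
\]
The Ornstein--Uhlenbeck operator $S$ is the multiplier $S(\bk)=\frac12|\bk|^2$. We
use the norms $\|f\|_{\pm1}=\|(\mu+S)^{\pm1/2}f\|$. The next lemma is due to
\cite{CES}; we include its proof.

\begin{lemma}\label{l:gen}
The operator $A$ is antisymmetric and annihilates functions of
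$|\eta|^2=\sum_k|\eta_k|^2$. On polynomials $A=A_+-A_+^*$, where
$A_+\colon\cH_n\to\cH_{n+1}$ is given by
\begin{equation}\label{e:A+}
(A_+f)(\bq)=2\lambda\sum_{i<j}|q_i+q_j|\,K_{q_i,q_j}\,
f\big(q_i+q_j,(q_r)_{r\ne i,j}\big),
\end{equation}
a term being zero if $q_i+q_j\notin\Lambda$.
\end{lemma}

\begin{proof}
Since $\Phi_k$ does not involve $\eta_k$, the vector field $(|k|\Phi_k)_k$ is
divergence free. Identify $\R^2$ with $\mathbb C$. If $p+q+r=0$, then
\[
|r|K_{p,q}+|p|K_{q,r}+|q|K_{r,p}
=-\tfrac1{2\pi}\operatorname{Re}\big[e^{i(\theta_p+\theta_q+\theta_r)}
(\bar r+\bar p+\bar q)\big]=0 .
\]
Therefore $\sum_k|k|\eta_{-k}\Phi_k=0$, so the field is tangent to spheres. This
gives the first two claims. By Wick's rule $A$ maps $\cH_n$ into
$\cH_{n+1}\oplus\cH_{n-1}\oplus\cH_{n-3}$. The top component is obtained by
replacing one factor $\eta_k$ in \eqref{e:Fock} by $|k|\Phi_k$ inside the Wick
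product, which gives \eqref{e:A+} after symmetrisation. By antisymmetry the second
component is $-A_+^*$ and the third vanishes.
\end{proof}

By translation invariance, $\cN[H_N](0,0)$ may be replaced in \eqref{e:GK} by its
spatial average. Since $\lambda\int\cN[H_N]\,\dd x=2\pi N\Phi_0$, we get
\begin{equation}\label{e:tD}
tD_N(t)=t+2\int_0^t\!\int_0^s\langle\Phi_0,e^{r\cL}\Phi_0\rangle\,\dd r\,\dd s,
\qquad
\mu\,\cD_N(\mu)=1+2\langle\Phi_0,(\mu-\cL)^{-1}\Phi_0\rangle ,
\end{equation}
where $e^{r\cL}$ is the Markov semigroup and
$(\mu-\cL)^{-1}=\int_0^\infty e^{-\mu r}e^{r\cL}\dd r$. We need only two standard
facts about this resolvent.

\begin{lemma}\label{l:res}
Let $\phi$ be a real polynomial and $u=(\mu-\cL)^{-1}\phi$. Then, for every real
polynomial $v$,
\begin{equation}\label{e:res}
\|u\|_1^2\le\langle\phi,u\rangle
\qquad\text{and}\qquad
\langle u,(\mu+S+A)v\rangle=\langle\phi,v\rangle .
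\end{equation}
\end{lemma}

\begin{proof}
The function $u\in L^2(\PP)$ solves the elliptic equation $(\mu+S-A)u=\phi$ in the
sense of distributions, and is thus smooth. Let $\chi_R=\chi(|\eta|^2/R^2)$, with
$\chi$ smooth, compactly supported and equal to $1$ near $0$. Multiply the equation
by $\chi_R^2u$ and integrate. As $A\chi_R=0$, the term containing $A$ drops out,
leaving
\[
\|\chi_Ru\|_1^2=\langle\phi,\chi_R^2u\rangle
+\tfrac12\sum_k|k|^2\,\E\big[u^2|\partial_k\chi_R|^2\big].
\]
The last term vanishes as $R\to\infty$, and Fatou's lemma gives the inequality. For
the identity, multiply by $\chi_Rv$ instead, integrate by parts and use dominated
convergence.
\end{proof}

\section{Estimating the variance of the nonlinearity}\label{s:core}

To motivate the construction, suppose that a positive operator $W$ preserving each
chaos satisfied $W=\mu+S+A_+^*W^{-1}A_+$. Then the resolvent equation with datum
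$\Phi_0$ would formally be solved by $v_2=W^{-1}\Phi_0$,
$v_{n+1}=W^{-1}A_+v_n$. We will exhibit a multiplier $W$ that satisfies this
fixed point equation up to an error of order $S$, on a suitable set of
configurations, and run the recursion inside that set.

\subsection{An approximate fixed point on good configurations}

\begin{definition}
The \emph{size} of a configuration $\bk$ is
\[
M(\bk)=\Big(\mu^{1/4}+\sum_i|k_i|^{1/2}\Big)^2 .
\]
We call $\bk$ \emph{good} if $M(\bk)\le9|\bk|$, and \emph{bad} otherwise. The
multiplier $P$ is the indicator of the good configurations, and a polynomial $f$ is
good if $Pf=f$.
\end{definition}

Since $M\ge\sqrt\mu+\sum_i|k_i|$, we have
\begin{equation}\label{e:MS}
M\ge N^{-1}\ \text{ and }\ M^2\ge\mu+S\ \text{ everywhere},\qquad
M^2\le162\,S\ \text{ on good configurations}.
\end{equation}
A good configuration with $n$ entries satisfies $n^2/N\le M\le9\sqrt n$, so there
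are finitely many of them.

Let $\bq=\bk^{i,\ell}$ be obtained from $\bk$ by \emph{splitting} $k_i$ into the
two entries $\ell$ and $m=k_i-\ell$. Then $S(\bk)\le2S(\bq)$ and, because the square
root is subadditive,
$\sqrt{M(\bk)}\le\sqrt{M(\bq)}\le\sqrt{M(\bk)}+2\sqrt{|\ell|}$. In particular
\begin{equation}\label{e:split}
|\ell|\ge M(\bk)\ \Longrightarrow\ \bq\text{ is good},\qquad\qquad
|\ell|<M(\bk)\ \Longrightarrow\ M(\bq)\le9M(\bk).
\end{equation}
These facts also hold for the one-entry list $\bk=(0)$, whose size is $\sqrt\mu$.

Let $\nu\ge1\vee\lambda$ be a parameter. The implicit constants in this subsection
do not depend on it. Define
\[
G(t)=\Big(\nu^2+\frac{\lambda^2}\pi\log_+\frac1t\Big)^{1/2},\qquad
w(t)=t\,G(t),
\]
and the multipliers
\[
W=w(S),\qquad Z=P/W ,
\]
where $Z=0$ on bad configurations. By \eqref{e:MS}, $0\le Z\lesssim\nu^{-1}M^{-2}$.
For $t\neq1$,
\begin{equation}\label{e:ODE}
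-tG'(t)=\frac{\lambda^2}{2\pi G(t)}\one_{t<1}\lesssim\frac1\nu,\qquad
\big|(1/w)'(t)\big|\le\frac1{\nu t^2},
\end{equation}
the last bound because $0\le w'\le G$.

\begin{theorem}\label{thm:fixed}
Let $R=A_+^*ZA_+-(W-\nu S)$. For every good polynomial $f$,
\begin{align}
\|S^{-1/2}Rf\|&\lesssim\nu^{-1}\|S^{1/2}f\|,\label{e:fixed}\\
\|(1-P)A_+f\|_{-1}&\lesssim\|S^{1/2}f\|.\label{e:leak}
\end{align}
\end{theorem}

The first bound is the approximate fixed point equation. The second controls the
part of $A_+f$ that leaves the good set. The proof rests on two lemmas. For a
multiplier $Y$, define
\begin{equation}\label{e:I}
I_Y(\bk,i)=\frac{4\lambda^2}{N^2}\sum_{\ell+m=k_i}K_{\ell,m}^2\,Y(\bk^{i,\ell}),
\qquad
\Diag[Y](\bk)=\frac12\sum_i|k_i|^2\,I_Y(\bk,i).
\end{equation}

\begin{lemma}[Off-diagonal terms]\label{l:off}
If $0\le Y\le M^{-2}$, then for all $n\ge1$ and $f\in\cH_n$,
\[
\big|\langle A_+f,YA_+f\rangle-\langle f,\Diag[Y]f\rangle\big|
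\lesssim\langle f,Sf\rangle .
\]
\end{lemma}

\begin{proof}
Write \eqref{e:A+} as $(A_+f)(\bq)=\sum_ex_e(\bq)$, a sum over pairs $e=\{i,j\}$.
Let $\Theta(\bq,e)$ be any function that is invariant under relabelling the entries
of $\bq$. Each of the $\binom{n+1}2$ pairs contributes equally to the left side
below, so
\begin{multline}\label{e:count}
\frac1{(n+1)!\,N^{2n+2}}\sum_{\bq}\sum_e|x_e(\bq)|^2\,\Theta(\bq,e)\\
=\frac1{n!\,N^{2n}}\sum_{\bk}|f(\bk)|^2\sum_i\frac{|k_i|^2}2\cdot
\frac{4\lambda^2}{N^2}\sum_{\ell+m=k_i}K_{\ell,m}^2\,\Theta(\bk^{i,\ell},e_*),
\end{multline}
where $e_*$ is the pair formed by the new entries $\ell,m$. For $\Theta=Y$ the right
side is $\langle f,\Diag[Y]f\rangle$.

It remains to bound the cross terms. With the weights
$\omega_{\{i,j\}}=|q_i|^{1/2}|q_j|^{1/2}$, the inequality
$2|x_e||x_{e'}|\le|x_e|^2\omega_{e'}/\omega_e+|x_{e'}|^2\omega_e/\omega_{e'}$ gives
\[
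\sum_{e\ne e'}|x_e||x_{e'}|\le\sum_e|x_e|^2\rho(\bq,e),\qquad
\rho(\bq,e)=\frac1{\omega_e}\sum_{e'\ne e}\omega_{e'} .
\]
Let $\bq=\bk^{i,\ell}$. Every pair other than $e_*$ contains an entry inherited from
$\bk$, so $\sum_{e'\ne e_*}\omega_{e'}\le\sqrt{M(\bk)}\sqrt{M(\bq)}$. Write
$M=M(\bk)$ and recall that $M(\bq)\ge M\vee|\ell|\vee|m|$. Then
\[
Y(\bq)\rho(\bq,e_*)\le\frac{\sqrt M}{\sqrt{|\ell||m|}\,M(\bq)^{3/2}}
\le\gamma(\ell)+\gamma(m),\qquad
\gamma(p)=\frac{\sqrt M}{|p|\,(M\vee|p|)^{3/2}} .
\]
There are $8j$ lattice points with $|p|_\infty=j/N$, and therefore
\[
\frac1{N^2}\sum_{p\in\Lambda}\gamma(p)
\le\frac8N\sum_{j\ge1}\frac{\sqrt M}{(M\vee j/N)^{3/2}}
\le8\int_0^\infty\frac{\sqrt M\,\dd r}{(M\vee r)^{3/2}}=24 .
\]
Now apply \eqref{e:count} with $\Theta=Y\rho$.
\end{proof}

\begin{lemma}[Diagonal term]\label{l:diag}
For every configuration $\bk$, and also for $\bk=(0)$, and for every $i$,
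\[
I_Z(\bk,i)=G\big(M(\bk)^2\big)-\nu+O(\nu^{-1}).
\]
\end{lemma}

\begin{proof}
Write $M=M(\bk)$. For $x\in\R^2$ let $\ell$ be the nearest point of $N^{-1}\Z^2$,
and let $m=k_i-\ell$ and $\bq=\bk^{i,\ell}$. Set
\[
J(x)=K_{\ell,m}^2\,Z(\bq)\,\one_{\ell,m\in\Lambda},\qquad
J_0(x)=\frac{K_{x,-x}^2}{w(|x|^2)}\,\one_{M\le|x|\le1}.
\]
Then $I_Z(\bk,i)=4\lambda^2\int J$. Since $K_{x,-x}=\frac1{2\pi}\cos2\theta_x$,
polar coordinates and \eqref{e:ODE} give
\[
4\lambda^2\int J_0=\frac{\lambda^2}{2\pi}\int_{M^2\wedge1}^1\frac{\dd t}{t\,G(t)}
=G(M^2)-\nu .
\]
We must show that $\int|J-J_0|\lesssim\nu^{-1}$. On the disc $|x|\le4M$ both
functions are $O(\nu^{-1}M^{-2})$, which suffices.

Let $|x|>4M$. By \eqref{e:MS}, $|\ell-x|\le M$ and $|m+x|\le2M$. Hence $|\ell|$ and
$|m|$ lie in $[\frac12|x|,\frac32|x|]$, so $S(\bq)\ge\frac14|x|^2$, and $\bq$ is
good by \eqref{e:split} whenever $\ell,m\in\Lambda$. If $|x|>2$, both functions
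vanish. If $\frac12<|x|\le2$, both are $O(\nu^{-1})$. Finally, if
$4M<|x|\le\frac12$, then $\ell,m\in\Lambda$ and
\[
K_{\ell,m}=K_{x,-x}+O(M/|x|),\qquad
S(\bq)=S(\bk)+|\ell|^2-\ell\cdot k_i=|x|^2+O(M|x|).
\]
With \eqref{e:ODE} this gives $|J(x)-J_0(x)|\lesssim\nu^{-1}M|x|^{-3}$, whose
integral over $|x|>4M$ is $O(\nu^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By orthogonality we may assume $f\in\cH_n$. Apply Lemma~\ref{l:off} to a small
constant multiple of $\nu Z$. It shows that the self-adjoint operator
$S^{-1/2}(A_+^*ZA_+-\Diag[Z])S^{-1/2}$ has norm $O(\nu^{-1})$. On good
configurations $M^2\asymp S$, so $G(M^2)=G(S)+O(\nu^{-1})$ by \eqref{e:ODE}.
Lemma~\ref{l:diag} then gives $\Diag[Z]=W-\nu S+O(S/\nu)$ on the support of $f$.
This proves \eqref{e:fixed}.

Next, let $\bq$ be bad with $(A_+f)(\bq)\ne0$. Then $\bq=\bk^{i,\ell}$ for some good
$\bk$, and \eqref{e:split} gives $M(\bq)^2\le81M(\bk)^2\lesssim S(\bk)\le2S(\bq)$.
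Thus, with $Y=(1-P)M^{-2}$,
\[
\|(1-P)A_+f\|_{-1}^2\lesssim\langle A_+f,YA_+f\rangle .
\]
By \eqref{e:split}, only terms with $|\ell|<M(\bk)$ contribute to $I_Y(\bk,i)$.
There are $O(N^2M(\bk)^2)$ of them, each $O(M(\bk)^{-2})$. So $\Diag[Y]\lesssim S$,
and Lemma~\ref{l:off} yields \eqref{e:leak}.
\end{proof}

\subsection{The test function}

By \eqref{e:fixed}, we can fix $\nu$, depending only on $\lambda$, so large that
\begin{equation}\label{e:contract}
\langle A_+f,ZA_+f\rangle\le\langle f,Wf\rangle-\langle f,Sf\rangle
\qquad\text{for all good $f$.}
\end{equation}
From now on $G(t)\asymp\sqrt{\Ll(t)}$. Write $\cH_{\ge2}=\bigoplus_{n\ge2}\cH_n$.

\begin{proposition}\label{p:main}
Let $\phi\in\cH_2$ and $u\in\cH_{\ge2}$ be real, and suppose that \eqref{e:res}
holds for all real polynomials $v\in\cH_{\ge2}$. Set
\[
X=\langle\phi,u\rangle,\qquad a=\langle\phi,Z\phi\rangle,\qquad
b=\|(1-P)\phi\|_{-1}.
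\]
Then $X+b^2\asymp a+b^2$.
\end{proposition}

\begin{proof}
Define
\[
v_2=Z\phi,\qquad v_{n+1}=ZA_+v_n,\qquad v=\sum_{n\ge2}v_n .
\]
Each $v_n\in\cH_n$ is good, so the sum is finite. It is real, because $A_+$ and the
even multiplier $Z$ preserve real functions. Moreover $\langle\phi,v\rangle=a$.

\smallskip\noindent\textbf{Step 1: the energy of $v$.}
Let $a_n=\langle v_n,Wv_n\rangle$. Since $ZWZ=Z$, we have $a_2=a$ and, by
\eqref{e:contract},
\[
a_{n+1}=\langle A_+v_n,ZA_+v_n\rangle\le a_n-\langle v_n,Sv_n\rangle .
\]
Summing over $n$ gives $\|S^{1/2}v\|^2\le a$. As $v$ is good, \eqref{e:MS} also gives
$\|v\|_1^2\lesssim a$.

\smallskip\noindent\textbf{Step 2: the remainder.}
Let $r$ be the projection of $\phi+(\mu+S+A)v$ on $\cH_{\ge2}$. By construction
$v=Z(\phi+A_+v)$, which has two consequences. First, $P(\phi+A_+v)=Wv$. Second, the
projection of $A_+^*v$ on $\cH_{\ge2}$ is $A_+^*ZA_+v=(W-\nu S+R)v$. The two terms
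$Wv$ cancel in $r$, and we are left with
\[
r=(1-P)\phi+(1-P)A_+v+\big(\mu+(1+\nu)S-R\big)v .
\]
By Theorem~\ref{thm:fixed} and Step 1, $\|r\|_{-1}\lesssim b+\sqrt a$.

\smallskip\noindent\textbf{Step 3: conclusion.}
Use the identity in \eqref{e:res}, then Cauchy--Schwarz and the inequality in
\eqref{e:res}:
\[
X+a=\langle u,\phi\rangle+\langle u,(\mu+S+A)v\rangle=\langle u,r\rangle
\le\|u\|_1\|r\|_{-1}\lesssim\sqrt X\,\big(\sqrt a+b\big).
\]
Both $X$ and $a$ are non-negative. Dropping $a$ on the left gives
$X\lesssim a+b^2$. Dropping $X$ and using Young's inequality gives
$a\lesssim X+b^2$.
\end{proof}

\section{Proofs of the main results}

\subsection{Bulk diffusivity: proof of Theorem~\ref{thm:BD}}\label{s:BD}

Let $\phi=\Phi_0$ and $u=(\mu-\cL)^{-1}\Phi_0$. The function $u$ is centred and
translation invariant. As $0\notin\Lambda$, it has no component in $\cH_0$ or
$\cH_1$. By Lemma~\ref{l:res}, Proposition~\ref{p:main} applies, and
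$\mu\cD_N(\mu)=1+2X$ by \eqref{e:tD}.

From the kernel of $\Phi_0$ we read off
$\langle\Phi_0,Y\Phi_0\rangle=\frac12I_Y((0),1)$ for every multiplier $Y$. The list
$(0)$ has size $\sqrt\mu$, so Lemma~\ref{l:diag} gives $2a=G(\mu)+O(1)$. By
\eqref{e:split}, the pair $(\ell,-\ell)$ can be bad only if $|\ell|<\sqrt\mu$, whence
\[
b^2\lesssim\frac1{\mu N^2}\,\#\{\ell\in\Lambda:|\ell|<\sqrt\mu\}\lesssim1 .
\]
Therefore $\mu\cD_N(\mu)\asymp1+X\asymp1+a\asymp G(\mu)\asymp\sqrt{\Ll(\mu)}$.
\hfill$\square$

\subsection{Diffusive rescaling: proof of Theorem~\ref{thm:scaling}}\label{s:scaling}

For $k\in N^{-1}\Z^2$ let
$\cU_k(\mu)=\mu\int_0^\infty e^{-\mu t}\,\Exp|h_k(t)-h_k(0)|^2\,\dd t$. We claim
that, for $N\ge\mu^{-1/2}$,
\begin{equation}\label{e:modes}
\cU_k(\mu)\asymp\Big(|k|^2+\mu\,\Ll(\mu+|k|^2)^{-1/2}\Big)^{-1}.
\end{equation}
If $|k|>1$, then $h_k$ is an Ornstein--Uhlenbeck process and
$\cU_k(\mu)=(\mu+\frac12|k|^2)^{-1}$, so the claim is clear. For $k=0$ we have
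$\dd h_0=\Phi_0\,\dd t+\dd B_0$ with $B_0$ independent of $\eta$. Hence
$\cU_0=\cD_N$ by \eqref{e:tD}, and the claim is Theorem~\ref{thm:BD}.

Let now $k\in\Lambda$, and set
\[
f=\frac{\eta_k+\eta_{-k}}{\sqrt2},\qquad
\phi=\frac{\Phi_k+\Phi_{-k}}{\sqrt2},\qquad
g=(\mu-\cL)^{-1}f,\qquad\alpha=\langle f,g\rangle .
\]
Then $Af=|k|\phi$ and $\cU_k(\mu)=2|k|^{-2}(1-\mu\alpha)$. Lemma~\ref{l:res} gives
$\alpha\ge\|g\|_1^2>0$. By translation and reflection invariance,
$g=\alpha(f+|k|u)$ for some real $u\in\cH_{\ge2}$. Put $X=\langle\phi,u\rangle$.
The identity of Lemma~\ref{l:res}, tested against $f$, reads
\begin{equation}\label{e:alpha}
\alpha^{-1}=\mu+\tfrac12|k|^2+|k|^2X,\qquad\text{so that}\qquad
\cU_k(\mu)=\Big(\tfrac12|k|^2+\frac{\mu}{1+2X}\Big)^{-1}.
\end{equation}
With this value of $\alpha$, the inequality $\|g\|_1^2\le\alpha$ becomes
$\|u\|_1^2\le X$. Testing against a real polynomial $v\in\cH_{\ge2}$, and using
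$\langle f,Av\rangle=-|k|\langle\phi,v\rangle$, we find
$\langle u,(\mu+S+A)v\rangle=\langle\phi,v\rangle$. So Proposition~\ref{p:main}
applies to $\phi$ and $u$.

The configuration $(k)$ has size $M$ with $M^2\asymp\mu+|k|^2$, and
$\langle\phi,Y\phi\rangle=\frac12I_Y((k),1)$ for every even multiplier $Y$.
Lemma~\ref{l:diag} gives $2a=G(M^2)+O(1)$. Bad pairs $(\ell,k-\ell)$ have $|\ell|<M$
and $S\ge\frac14|k|^2$, so $b^2\lesssim M^2/(\mu+|k|^2)\lesssim1$. Hence
$1+2X\asymp\sqrt{\Ll(\mu+|k|^2)}$, and \eqref{e:modes} follows from \eqref{e:alpha}.

Finally, increments of different modes are orthogonal by translation invariance.
For large $N$ this gives
\[
\cV^{\eps,N}_\varphi(\mu)=\frac1{N^2}\sum_{k\in N^{-1}\Z^2}
|\hat\varphi(k/\eps)|^2\,\cU_k(\eps^2\mu).
\]
Insert \eqref{e:modes} and set $k=\eps p$. The result is a Riemann sum for
\eqref{e:scaling}, whose integrand is continuous and rapidly decreasing. Letting
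$N\to\infty$ completes the proof.\hfill$\square$

\end{document}
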